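\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\alt}{\widetilde\alpha}
\newcommand{\Rt}{\widetilde R}
\newcommand{\Pt}{\widetilde P}
\newcommand{\Ht}{\widetilde{\mathscr H}''_f}
\newcommand{\G}{\mathscr G}
\newcommand{\OO}{\mathscr O}
\newcommand{\KK}{\mathscr K}
\newcommand{\dd}{\partial}
\newcommand{\ddd}{{\rm d}}
\newcommand{\ob}{{\bf 1}}
\newcommand{\ab}{{\bf a}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\CT}{{\rm CT}}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
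\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\par\nobreak\bigskip\noindent}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\large Shifted and Unshifted Roots of Bernstein-Sato Polynomials}
\smallskip
\centerline{\large in the nearly Brieskorn-Pham Case}
\bigskip\medskip
{\narrower\small\noindent
{\bf Abstract.} We give a closed formula for all the coefficients of the asymptotic expansions which determine the Bernstein-Sato polynomial of a semi-weighted-homogeneous polynomial of nearly Brieskorn-Pham type. There is no restriction on the number of variables, the minimal exponent, or the multiplicities of the spectral numbers. For plane curves whose non-integral spectral numbers are simple, we determine every inclusion between the loci on which given roots are unshifted, and hence every root which can be the only unshifted one. This proves a conjecture of M.~Saito on $x^{b+1}y+xy^b$ in a sharp form: for $b\ges5$ its conclusion holds exactly when $b\not\equiv1$ mod $3$. We also show that the gap between two consecutive roots can be arbitrarily large for isolated singularities.\par}

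\sect{Introduction}
Let $f_1$ be a weighted homogeneous polynomial of degree $1$ in $n\ges2$ variables of weights $w_i$, with an isolated singularity at $0$. Put $\alt:=\sum_iw_i$. We consider
$$f=f_1+\textstyle\sum_{j\in J}u_jh_j\qquad(u_j\in\C),\leqno(1)$$
where the $h_j=x^{\nu^{(j)}}$ are finitely many monomials of degrees $1+\ga_j>1$. (Degrees are weighted unless called usual.) Let $b_f(s)$ be the local Bernstein-Sato polynomial, and $\Rt_f$ the set of $\al$ such that $-\al$ is a zero of $b_f(s)/(s+1)$. We call its elements the {\it roots} of $f$. The roots of $f_1$ are its spectral numbers. One of them is {\it unshifted} if it belongs to $\Rt_f$, and {\it shifted} otherwise. It is {\it shiftable} if it is shifted for some $f$ as in (1). We call it {\it solitary} for $f$ if it is the only unshifted shiftable root.

We say that $f_1$ is of {\it nearly Brieskorn-Pham} (nearly BP) type if it is a sum, in disjoint sets of variables, of {\it chains} and {\it loops}
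$$x_1^{a_1}x_2+\dots+x_{m-1}^{a_{m-1}}x_m+x_m^{a_m},\qquad x_1^{a_1}x_2+\dots+x_{m-1}^{a_{m-1}}x_m+x_m^{a_m}x_1,$$
with $a_i\ges2$, and with $m\ges1$ and $m\ges2$ respectively. These are the invertible polynomials classified in \cite{KS}. A sum of pure powers is of {\it BP type}.

M.~Saito \cite[Theorems 1 and 2]{Sa} gave an algorithm for the lowest coefficients of the expansions which control the shifts, assuming that $f_1$ is of BP type if $n\ges3$. For $\alt\ges\frac n2-1$ he proved that these coefficients contain every monomial in the $u_j$ of the right weight, with a sign given by the parity of its usual degree. His applications to the roots require moreover that the non-integral spectral numbers be simple. Our first theorem needs none of these three hypotheses.

Write $f_1=\sum_ix^{\ab_i}$ and $L:=\sum_i\Z\ab_i$. For $\nu\in\Z^n$ define $p_i(\nu)\in\Q$ by $\nu=\sum_ip_i(\nu)\ab_i$, so that $|\nu|:=\sum_ip_i(\nu)$ is the degree of $x^\nu$. Set
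$$I(\nu):=\{i\mid p_i(\nu)\in\Z\},\quad I_-(\nu):=\{i\mid p_i(\nu)\in\Z_{\les0}\},\quad\Gamma^*(\nu):=\textstyle\prod_i\Gamma^*(p_i(\nu)),$$
where $\Gamma^*(p):=\Gamma(p)$ for $p\notin\Z_{\les0}$ and $\Gamma^*(-k):=(-1)^k/k!$ for $k\in\N$. We write $\nu\sim\ka$ if $\nu-\ka\in L$ and $I_-(\nu)=I_-(\ka)$. In this case $\Gamma^*(\nu)/\Gamma^*(\ka)$ is a nonzero rational number.

Put $\om^\nu:=x^{\nu-\ob}\ddd x_1\wedge\dots\wedge\ddd x_n$ with $\ob:=(1,\dots,1)$. Choose $E\subset\Z_{>0}^n$ such that the $x^{\ka-\ob}$ $(\ka\in E)$ form a basis of the Jacobian ring of $f_1$. For $\nu\in\Z^n_{>0}$ we have an asymptotic expansion in the Gauss-Manin system of $f$,
$$[\om^\nu]=\textstyle\sum_{\ka\in E}\sum_{r\in\Z}g^{(r)}_{\nu,\ka}\,\dd_t^r\,v_\ka,$$
where $v_\ka$ is the leading term of $[\om^\ka]$, see 1.1. For $\la\in\N^J$ put $\nu(\la):=\sum_j\la_j\nu^{(j)}$, $\|\la\|:=\sum_j\la_j$, and call $\ga(\la):=\sum_j\la_j\ga_j$ the {\it weight} of $u^\la$.

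\hd{Theorem 1.} {\it Let $f_1$ be any polynomial of nearly BP type.

\noindent{\rm(i)} For all $\nu\in\Z_{>0}^n$, $\ka\in E$, $r\in\Z$, we have
$$g^{(r)}_{\nu,\ka}=\sum_\la\frac{\Gamma^*(\nu+\nu(\la))}{\Gamma^*(\ka)}\,\frac{(-u)^\la}{\la!},\leqno(2)$$
the sum being over the $\la\in\N^J$ with $\ga(\la)=|\ka|-|\nu|-r$ and $\nu+\nu(\la)\sim\ka$.

\noindent{\rm(ii)} Let $M_\al$ be the matrix $\bigl(g^{(|\ka|-\al)}_{\nu,\ka}\bigr)$, with rows indexed by the $\nu\in\Z^n_{>0}$ with $|\nu|\les\al$, and columns by the $\ka\in E$ with $|\ka|\in\al+\Z$. Then $\al\in\Rt_f$ if and only if ${\rm rk}\,M_\al>{\rm rk}\,M_{\al-1}$.}
\medskip

Consider the following condition, which in the BP case says that the exponents are mutually prime:
$$\hbox{the map $\,\Z^n/L\to\Q/\Z$, $\nu\mapsto|\nu|\,$ is injective.}\leqno{\rm(C)}$$

\hd{Corollary 1.} {\it Assume {\rm(C)}, and let $\ka\in E$ with $I(\ka)=\emptyset$ $($which is automatic in the BP case$)$. Then every monomial of weight $|\ka|-|\nu|-r$ occurs in $g^{(r)}_{\nu,\ka}$. There is exactly one root of $f$ in $|\ka|+\Z$, and for general $u$ it is
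$$\min\Bigl((|\ka|+\Z)\cap\bigl(\alt+\textstyle\sum_i\N w_i+\sum_j\N\ga_j\bigr)\Bigr).\leqno(3)$$
In the BP case the coefficient of $u^\la$ has sign $(-1)^{\|\la\|}$, and the root is given by $(3)$ whenever all the $u_j$ are negative.}
\medskip

The parity rule for the signs is false for loops in three variables, see 4.1. For $x^a+y^b$ with $a,b$ coprime, Theorem~1 amounts to a theorem of Cassou-Nogu\`es \cite{Ca}. Expanding $e^{f_1-f}$ against products of Gamma values is also a familiar way to compute periods, see for instance \cite{AB}, and \cite{OT} for the Gamma structure of chains. The point requiring care in (2) is the case of integral $p_i$. See \cite{BGMM}, \cite{HS} for other methods and for generic Bernstein-Sato polynomials.

Formula (2) gives equations for the locus where a root is unshifted. It does not tell us which other roots are unshifted there, because terms of both signs appear once the equations are solved. This is the difficulty behind Problems 1, 2 and Conjecture 1 of \cite{Sa}. We resolve it for $n=2$. Let
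$$f_1=X+Y,\qquad X=x^ay^\ep,\quad Y=x^\de y^b\qquad(\de,\ep\in\{0,1\},\ a,b\ges2),\leqno(4)$$
with $A:=a-\de$ and $B:=b-\ep$ coprime. This covers all weighted homogeneous plane curves which have a shiftable root and whose non-integral spectral numbers are simple, see Remark 2.1. Write $z^\nu:=x^{\nu_1}y^{\nu_2}=X^{p(\nu)}Y^{q(\nu)}$, that is,
$$p(\nu)=(b\nu_1-\de\nu_2)/N,\quad q(\nu)=(a\nu_2-\ep\nu_1)/N\quad\hbox{with}\quad N:=ab-\de\ep.$$
The miniversal $\mu$-constant deformation is (1) with
$$J:=\{\si\in\Z_{>0}^2\mid|\si+\ob|<1\},\qquad h_\si:=XY/z^{\si+\ob},\qquad\ga_\si=1-|\si+\ob|,$$
and the shiftable roots are the $\al_\si:=2-|\si|$ $(\si\in J)$. Let $U_\si\subset\C^J$ be the locus where $\al_\si$ is unshifted. It is isomorphic to an affine space, see \cite[Corollary 2]{Sa} or 2.1. We write $\si'\ges\si$ for the componentwise order.

Let $S_X(\si)$ be the multiplicative semigroup generated by the Laurent monomials $x^iy^j$ of positive degree with $i\ges\de-\si_1$. Define $S_Y(\si)$ in the same way with the condition $j\ges\ep-\si_2$.

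\hd{Theorem 2.} {\it Let $\si,\si'\in J$ be distinct. Then $U_\si\subset U_{\si'}$ if and only if $\si'\ges\si$ and the following two conditions hold for both $e=0$ and $e=1$\,{\rm:}
$$(p(\si')+e)/p(\si)\in\Z\quad\hbox{or}\quad h_{\si'}Y^e/X^{e+1}\notin S_X(\si),\leqno({\rm X}_e)$$
$$(q(\si')+e)/q(\si)\in\Z\quad\hbox{or}\quad h_{\si'}X^e/Y^{e+1}\notin S_Y(\si).\leqno({\rm Y}_e)$$
At a general point of $U_\si$ the unshifted shiftable roots are $\al_\si$ and these $\al_{\si'}$. In particular, $\al_\si$ is solitary for some $f$ if and only if there is no such $\si'$.}
\medskip

This answers \cite[Problem 1]{Sa} for every root of every polynomial (4). Recently Blanco and G\'omez-L\'opez \cite{BG} gave equations for the Bernstein-Sato strata of plane branches with distinct monodromy eigenvalues, and Alberich-Carrami\~nana and Morella \cite{AM} described the generic roots of deformations of $x^a+y^b$ with fixed Zariski invariant. The strata in \cite{AM} are open in coordinate subspaces, where no cancellation can occur, whereas the $U_\si$ are in general not linear.

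For the families proposed in \cite{Sa} we can say exactly which points are general.

\hd{Theorem 3.} {\it Let $f_1=x^{b+2-\ep}y^\ep+xy^b$ with $b\ges5$, $\ep\in\{0,1\}$, and let $\si=(2,1)$, so that $\al_\si$ is the second largest spectral number. Take any point of $U_\si$ at which the coefficient of $x^{b+1-\ep}y^{1+\ep}$ in $f$ is nonzero. If $b\not\equiv1$ {\rm mod} $3$, then $\al_\si$ is solitary. If $b=3k+1$, the unshifted shiftable roots are exactly $\al_\si$ and $\al_{k\si}$, and $U_\si\subset U_{k\si}$.}
\medskip

For a solitary root $\al$, the {\it solitude ratio} ${\rm SR}(f,\al)$ is the proportion of shiftable roots smaller than $\al$, and the {\it solitude distance} ${\rm SD}(f,\al)$ is the distance from $-\al$ to the other zeros of $b_f(s)$. Problem 2 of \cite{Sa} asks whether they can exceed any given number less than $1$. Conjecture 1 there predicts that the property in the next statement holds for infinitely many $b$.

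\hd{Corollary 2.} {\it Let $b\ges5$ and $N=b^2+b-1$. The number $\al'=b(2b-1)/N$ is solitary for
$$f=x^{b+1}y+xy^b+x^by^2+\textstyle\sum_{i<b,\ j<b,\ i+j>b+1}u_{i,j}\,x^iy^j$$
with suitable $u_{i,j}\in\C$ if and only if $b\not\equiv1$ {\rm mod} $3$. The $u_{i,j}$ are then unique and rational, and
$${\rm SR}(f,\al')=1-\tfrac4{(b-1)(b-2)},\qquad{\rm SD}(f,\al')=1-\tfrac{5b-4}N.$$}

Thus the conjecture is true, and both parts of the problem have a positive answer. Irreducible examples are given in 4.3. We always have ${\rm SR}<1$, and ${\rm SD}<1$ if $n=2$, so the limit $1$ is optimal. In higher dimensions, the vanishing imposed by the relation $\sim$ in (2) makes ${\rm SD}$ unbounded.

\hd{Theorem 4.} {\it Let $n\ges4$ be even and $1<c<2$. There is $f$ as in $(1)$, with $f_1$ of nearly BP type, such that $\frac n2$ is solitary and all the other roots of $f$ are smaller than $c$. In particular ${\rm SD}(f,\frac n2)>\frac n2-c$.}
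\medskip

We do not determine the supremum of ${\rm SD}$ for a fixed $n\ges3$, and we have no analogue of Theorem~2 in that range.

The proof of Theorem 2 uses formal meromorphic coordinates along $U_\si$ in which both $f$ and a certain regular $2$-form are weighted homogeneous. Looking for such a form is suggested by the duality between the saturation of the Brieskorn lattice and its largest saturated sublattice (see Barlet \cite{Ba}), although this duality is not used in the proof. In these coordinates the lowest terms of the equations of $U_{\si'}$ become binomial coefficients.

Section 1 contains the proof of Theorem 1, and Section 2 that of Theorem 2. Solitary roots are constructed in Section 3, and Section 4 is devoted to examples.

\sect{1. Calculation of the coefficients}
In this section we recall the facts needed about the Gauss-Manin system, and prove Theorem~1.

\hd{1.1. Asymptotic expansions.} The following facts are standard, see \cite[1.1]{Sa}. Let $\mathscr H''_f$ be the Brieskorn lattice, and $\G_f=\mathscr H''_f[\dd_t]$ the Gauss-Manin system, in which $\dd_t[\ddd f\wedge\eta]=[\ddd\eta]$ and $t[\om]=[f\om]$. Its $V$-filtration is induced by the degree of forms, $\Gr_V^\al\G_f$ is identified with ${\rm Ker}(\dd_tt-\al)$, and each element has an asymptotic expansion with one component in each of these spaces. Let $v_\nu$ be the component of $[\om^\nu]\in V^{|\nu|}\G_f$ of degree $|\nu|$. With $\Om^\bullet$ denoting polynomial forms, we have
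$$\Gr_V\G_f=\Gr_V\G_{f_1}=\Om^n[\dd_t^{\pm1}]\big/(\ddd-\dd_t\,\ddd f_1\wedge)\,\Om^{n-1}[\dd_t^{\pm1}],\leqno(1.1.1)$$
where $v_\nu$ corresponds to the class of $\om^\nu$. This is a free $\C[\dd_t^{\pm1}]$-module with basis $v_\ka$ $(\ka\in E)$. By Malgrange \cite{Ma}, $b_f(s)/(s+1)$ is the minimal polynomial of $-\dd_tt$ on $\Ht/t\Ht$, where $\Ht:=\sum_{i\ges0}(\dd_tt)^i\mathscr H''_f$.

\hd{1.2. Reduction of monomials.} We first express every $v_\nu$ in the above basis.

\hd{Lemma 1.2.} {\it Let $\nu\in\Z^n_{>0}$. There is at most one $\ka\in E$ with $\nu\sim\ka$. If there is none, then $v_\nu=0$. Otherwise}
$$v_\nu=\bigl(\Gamma^*(\nu)/\Gamma^*(\ka)\bigr)\,\dd_t^{|\ka|-|\nu|}v_\ka.$$

\noindent{\it Proof.} Let $i^-$ be the predecessor of $i$ in its chain or loop. Then
$$\nu_i=a_ip_i(\nu)+p_{i^-}(\nu),\leqno(1.2.1)$$
the last term being omitted for the first index of a chain. So $I(\nu)$ is stable under $i\mapsto i^-$. For $\nu\in\Z^n_{>0}$ this map is defined on $I_-(\nu)$ and sends it injectively into $I(\nu)\setminus I_-(\nu)$. Call $\nu$ {\it balanced} if this injection is bijective. This property depends only on the equivalence class of $\nu$.

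Fix a balanced $\ka$. Let $\nu\in(\ka+L)\cap\N^n$ have at most one zero entry. We claim that
$$I_-(\nu)\supset I_-(\ka)\ \Longrightarrow\ I_-(\nu)=I_-(\ka).\leqno(1.2.2)$$
Indeed, let $i\in I(\ka)\setminus I_-(\ka)$. Then $i=j^-$ with $j\in I_-(\ka)$, and $i^-$, if it exists, belongs to $I_-(\ka)$. If $p_i(\nu)\les0$, then (1.2.1) gives $\nu_i\les0$ and $\nu_j\les0$, a contradiction.

For such $\nu$ put $\Gamma(\nu;s):=\prod_i\Gamma(p_i(\nu)+s_i)$, and take its residue along $s_i=0$ for all $i\in I_-(\ka)$. By (1.2.2), the result vanishes identically if $\nu\not\sim\ka$, and is holomorphic at $s=0$ with value $\Gamma^*(\nu)$ if $\nu\sim\ka$. Define a linear form on $\Om^n$ by $\Lambda_\ka(\om^\nu):=\Gamma^*(\nu)$ if $\nu\sim\ka$, and $\Lambda_\ka(\om^\nu):=0$ otherwise. The space $(\ddd-\ddd f_1\wedge)\Om^{n-1}$ is spanned by the forms
$$\nu_k\om^\nu-\textstyle\sum_i\ab_{i,k}\,\om^{\nu+\ab_i}\qquad(\nu_k\ges0,\ \nu_i>0\hbox{ for }i\ne k).$$
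These are annihilated by $\Lambda_\ka$, as one sees by taking the above residue in the identity
$$\bigl(\nu_k+\textstyle\sum_i\ab_{i,k}s_i\bigr)\Gamma(\nu;s)=\sum_i\ab_{i,k}\,\Gamma(\nu+\ab_i;s).$$
We thus get linear forms on $H:=\Om^n/(\ddd-\ddd f_1\wedge)\Om^{n-1}$, one for each balanced class. They are independent, having disjoint supports. By (1.1.1), $\dim H$ is the Milnor number $\mu_f=\prod_i(1-w_i)/w_i$.

We show that there are at least $\mu_f$ balanced classes. Both numbers are multiplicative for sums in disjoint variables, so we consider one chain or loop. For a chain, $I(\nu)$ is an initial segment, and exactly $a_{k+1}\cdots a_m$ cosets of $L$ satisfy $I(\nu)\supset\{1,\dots,k\}$. The number of cosets with $\#I(\nu)$ even is therefore
$$\textstyle\sum_{k=0}^m(-1)^ka_{k+1}\cdots a_m=(1-w_1)\,a_1\cdots a_m=\mu_f.$$
Each contains a balanced vector: take $p_i=0$ for even $i\in I(\nu)$, and the other $p_i$ positive. For a loop, $\mu_f=\prod_ia_i$ and $\#(\Z^m/L)=\mu_f-(-1)^m$. Each nonzero coset has $I(\nu)=\emptyset$, and gives one balanced class. If $m$ is even, the zero coset gives two more, with the $p_i$ alternately $0$ and $1$.

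So the $\Lambda_\ka$ form a basis of the dual of $H$. It follows that $E$ is a set of representatives of the balanced classes, and that the lemma holds modulo $\dd_t-1$. The power of $\dd_t$ is determined by the degree. \qed

\hd{1.3. Proof of Theorem 1 and Corollary 1.} Let $\xi:=\sum_iw_ix_i\dd_{x_i}$. From $\ddd f\wedge\iota_\xi\om^\nu=\xi(f)\om^\nu$ and $\ddd\iota_\xi\om^\nu=|\nu|\om^\nu$ one gets the recursion \cite[(1.2.1)]{Sa}:
$$(\dd_tt-|\nu|)[\om^\nu]=-\textstyle\sum_j\ga_ju_j\,\dd_t[\om^{\nu+\nu^{(j)}}].$$
If $\om^\nu_\ga$ denotes the component of $[\om^\nu]$ of degree $|\nu|+\ga$, this reads $\ga\,\om^\nu_\ga=-\sum_j\ga_ju_j\dd_t\,\om^{\nu+\nu^{(j)}}_{\ga-\ga_j}$. By induction on $\ga$, for all $\nu$ simultaneously, we obtain
$$\om^\nu_\ga=\sum_{\ga(\la)=\ga}\frac{(-u)^\la}{\la!}\,\dd_t^{\|\la\|}v_{\nu+\nu(\la)},$$
the inductive step being the equality $\sum_j\ga_j\la_j=\ga$. Now (i) follows from Lemma 1.2.

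Polynomials in $\dd_tt$ separate any finite number of components. Hence $\Gr_V^\al\Ht$ is spanned by the components of degree $\al$ of the $[\om^\nu]$ with $|\nu|\les\al$, and has dimension ${\rm rk}\,M_\al$. Since $\Ht\subset V^{>0}\G_f$ and $t$ is injective on $\Gr_V^{>0}\G_f$, we have $\dim\Gr_V^\al(\Ht/t\Ht)={\rm rk}\,M_\al-{\rm rk}\,M_{\al-1}$. This proves (ii).

Suppose $\ka$ is the only element of $E$ with degree in $|\ka|+\Z$. Then the corresponding matrices have one column, and there is exactly one root in $|\ka|+\Z$, namely
$$|\ka|-\max\{r\mid g^{(r)}_{\nu,\ka}(u)\ne0\hbox{ for some }\nu\}.\leqno(1.3.1)$$
It is at most $|\ka|$. By (2) it is at least
$$\min\{|\nu|+\ga(\la)\mid\nu\in\Z^n_{>0},\ \la\in\N^J,\ \nu+\nu(\la)\sim\ka\},\leqno(1.3.2)$$
with equality for general $u$. Under the hypotheses of Corollary 1, a vector is equivalent to $\ka$ if and only if its degree lies in $|\ka|+\Z$. In the BP case all the $p_i$ occurring in (2) are positive. The corollary follows. \qed

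\hd{Remark 1.3.} A spectral number $\al\les\alt+1$ is not shiftable. Indeed, $M_{\al-1}$ is independent of $u$, and ${\rm rk}\,M_\al(u)\ges{\rm rk}\,M_\al(0)$, since the rows with $|\nu|=\al$ are constant and the others vanish at $u=0$. (This argument does not use that $f_1$ is of nearly BP type.)

\sect{2. Unshifted loci in two variables}
In this section we restrict the equations of $U_{\si'}$ to $U_\si$ and find their terms of lowest order.

\hd{2.1. The equations.} Let $f_1$ be as in (4), and $T:=X/Y=x^Ay^{-B}$. A Laurent monomial of degree $0$ is a power of $T$, so (C) holds. For $\si\in J$, neither $X$ nor $Y$ divides $z^{\si+\ob}$. Hence
$$\si_1\les a-2<A,\qquad\si_2\les b-2<B,\qquad p(\si),\,q(\si)\in(0,1).\leqno(2.1.1)$$
In particular the $\ga_\si$ are distinct. The socle of the Jacobian ring of $f_1$ is spanned by $XY/(xy)^2=z^{\si-\ob}h_\si$. By Gorenstein duality the $h_\si$ form a basis of its part of degree $>1$. So we may assume that $E$ contains the vectors $\ka_\si$ defined by $z^{\ka_\si}=XY/z^\si$. They satisfy $|\ka_\si|=\al_\si$ and $I(\ka_\si)=\emptyset$.

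For $\tau\ges\si$ put $g_{\si,\tau}:=g^{(1)}_{\tau-\si+\ob,\,\ka_\si}$. It has weight $1-|\tau+\ob|$. If $\tau\notin J$, it is constant, and hence zero, as $\al_\si$ is unshifted at $u=0$. The $g^{(r)}_{\nu,\ka_\si}$ with $r\ges2$ have negative weight and vanish. By (1.3.1) we get
$$U_\si=\{u\in\C^J\mid g_{\si,\tau}(u)=0\ \hbox{ for all }\tau\in J,\ \tau\ges\si\}.\leqno(2.1.2)$$
By (2), $g_{\si,\tau}+u_\tau$ is a polynomial over $\Q$ in variables of smaller weight. So $\al_\si$ is shiftable, and $U_\si$ is the graph of a polynomial map over $\Q$ in the variables $u_\tau$ with $\tau\not\ges\si$. We fix $\si$ from now on, call these variables {\it free}, and denote them collectively by $u'$. We put $p:=p(\si)$, $q:=q(\si)$, $\be:=|\si|$.

\hd{Remark 2.1.} Up to a constant, a reduced weighted homogeneous polynomial in two variables is $x^\de y^\ep\prod_{i=1}^d(x^A+c_iy^B)$ with $A,B$ coprime. If it has a shiftable root, then $2-\alt>\alt+1$, so $\alt<\frac12$. If moreover $d\ges2$, the forms $x^A\ddd x\wedge\ddd y$ and $y^B\ddd x\wedge\ddd y$ have the same degree, which is less than $1$, and give a multiple spectral number. If $d=1$, we get (4) by rescaling the variables.

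\hd{2.2. Linearization.} We work over $\mathscr R:=\C[x^{\pm1},y^{\pm1}][[u']]$, all differentials being relative to $u'$. An element is {\it homogeneous of degree} $D$ if its part of weight $\ga$ in $u'$ has degree $D+\ga$ in $x,y$, for every $\ga$.

\hd{Lemma 2.2.} {\it One can substitute polynomials in $u'$ of weight $\ga_\tau$ for the $u_\tau$ $(\tau\ges\si)$ in $f$, so that there is a continuous $\C[[u']]$-automorphism $\Phi$ of $\mathscr R$, preserving degrees and equal to the identity at $u'=0$, with}
$$\Phi f_1=f,\qquad\Phi\om^\si\in\C[x,y][[u']]\,\ddd x\wedge\ddd y.$$

\noindent{\it Proof.} We construct the substitution together with a $1$-form $\eta=\sum_\ga\eta_\ga$, homogeneous of degree $\be$ with coefficients in $\C[x,y][[u']]$, such that
$$\be\,\ddd f\wedge\eta=f\,\ddd\eta,\qquad\eta_0=\iota_\xi\om^\si.\leqno(2.2.1)$$
The equation holds in weight $0$. If $f_{(\ga)}$ is the part of $f$ of weight $\ga>0$, the equation in weight $\ga$ is
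$$\be\ga\,f_{(\ga)}\,\om^\si+\ddd f_1\wedge(\be-\iota_\xi\ddd)\eta_\ga=\psi_\ga,$$
where $\psi_\ga$ is a polynomial $2$-form of degree $1+\be+\ga$ determined by the preceding steps. On $1$-forms of degree $\be+\ga$ we have $(\iota_\xi\ddd)^2=(\be+\ga)\iota_\xi\ddd$, so $\be-\iota_\xi\ddd$ is invertible. It is thus enough to solve the equation in $\Om^2/\ddd f_1\wedge\Om^1$. In the given degree this space is either zero or spanned by one $h_\pi\,\ddd x\wedge\ddd y$ with $\pi\in J$. In the second case $\tau:=\pi+\si-\ob$ satisfies $\tau\ges\si$, $\ga_\tau=\ga$, and $h_\tau\om^\si=h_\pi\,\ddd x\wedge\ddd y$, so the equation determines $u_\tau$. Every $\tau\in J$ with $\tau\ges\si$ occurs in this way. This proves (2.2.1).

Put $\om:=\be^{-1}\ddd\eta$. It reduces to $\om^\si$ at $u'=0$, so there is a vector field $\xi'$ over $\mathscr R$ with $\iota_{\xi'}\om=\eta$. It reduces to $\xi$, and $\xi'f=f$, $L_{\xi'}\om=\be\om$. For a homogeneous function or form $\phi$ of degree $D$, the equation $L_{\xi'}\phi=D\phi$ expresses $\ga$ times the part of weight $\ga$ in terms of parts of smaller weight. It has therefore a unique solution with prescribed value at $u'=0$. Let $\Phi x$, $\Phi y$ be the solutions with values $x,y$. By uniqueness $\Phi f_1=f$ and $\Phi\om^\si=\om$. \qed

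\medskip
In the rest of this section $f$ and the $g_{\si',\tau}$ are understood after this substitution. We write $\Phi=\exp\zeta$, with $\zeta$ a vector field vanishing at $u'=0$. The coefficient of each monomial of $u'$ in $\Phi$ is a differential operator, so $\Phi$ extends by continuity to
$$\KK:=\C[y^{\pm1}]((x))[[u']].$$
Put $\OO:=\C[y^{\pm1}][[x]][[u']]\subset\KK$, and let $\CT$ denote the constant term with respect to $x,y$.

\hd{2.3. A residue formula.} Let $\si',\tau\in J$ with $\tau\ges\si'$. Put $p':=p(\si')$, $q':=q(\si')$, $\nu:=\tau-\si'+\ob$, and
$$Q_{\si'}:=\sum_{e\ges0}\Gamma(-p'-e)\,\Gamma(1-q'+e)\,z^{\si'}T^e/Y,\qquad G_X:=\CT(z^\nu\,\Phi Q_{\si'}).$$
Define $G_Y$ by exchanging the roles of $x$ and $y$. This amounts to summing over $e<0$ instead.

\hd{Lemma 2.3.} {\it We have} $\Gamma^*(\ka_{\si'})\,g_{\si',\tau}=G_X+G_Y$.

\medskip\noindent{\it Proof.} For $\mu\in\Z^2$ put $\Lambda(\om^\mu):=\Gamma(p(\mu))\Gamma(q(\mu))$ if $\mu\in-\si'+L$, and $\Lambda(\om^\mu):=0$ otherwise. Extend $\Lambda$ to $2$-forms over $\mathscr R$ coefficientwise. By the functional equation of $\Gamma$, it vanishes on the image of $\ddd-\ddd f_1\wedge$. On $2$-forms we have
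$$e^{f_1-f}\,\Phi=\exp(L_\zeta-\zeta(f_1)),\qquad L_\zeta-\zeta(f_1)=(\ddd-\ddd f_1\wedge)\,\iota_\zeta.$$
Hence $\Lambda(e^{f_1-f}\om^\nu)=\Lambda(\Phi^{-1}\om^\nu)$. Take the parts of weight $\ga_\tau$. On the left we get $\Gamma^*(\ka_{\si'})g_{\si',\tau}$ by (2). On the right we get the contributions of the $\om^\mu$ with $|\mu|=|\nu|+\ga_\tau=1-|\si'|$, that is, with $z^{-\mu}=z^{\si'}T^e/Y$ for some $e\in\Z$. For these $p(\mu)=-p'-e$ and $q(\mu)=1-q'+e$. Finally, the coefficient of $\ddd x\wedge\ddd y/xy$ vanishes on exact forms, and is thus invariant under $\Phi$. So the coefficient of $\om^\mu$ in $\Phi^{-1}\om^\nu$ is $\CT(z^\nu\Phi z^{-\mu})$. \qed

\hd{2.4. The regular primitive.} Let $Q$ be the constant multiple of $Q_\si$ of the form
$$Q=z^\si Y^{-1}P,\qquad P=1-\tfrac{1-q}{1+p}\,T+\cdots\in\C[[T]].$$
From
$$\ddd f_1\wedge\ddd(z^\si T^e/Y)=N\bigl((q-1-e)T^{e+1}-(p+e)T^e\bigr)\om^\si$$
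we get by telescoping
$$\ddd f_1\wedge\ddd Q=-Np\,\om^\si.\leqno(2.4.1)$$
Define $\Pt\in\KK$ by $\Phi Q=z^\si Y^{-1}\Pt$.

\hd{Lemma 2.4.} {\it {\rm(i)} We have $\Phi Q\in\OO$.

\noindent{\rm(ii)} Let $\pi\in J$ with $\pi_1<\si_1$ and $\ga_\pi\les\ga_\si$, and put $m:=h_\pi/X$. Then the coefficient of $m$ in $\Pt$ is $p\,u_\pi$ modulo $(u')^2$.}

\medskip\noindent{\it Proof.} (i) By (2.4.1) and Lemma 2.2, $\ddd f\wedge\ddd\Phi Q$ has no pole along $x=0$. Suppose $\Phi Q\notin\OO$. Take a monomial in $u'$ of least weight $\ga$ whose coefficient $F$ in $\Phi Q$ has a pole. Then $\ddd f_1\wedge\ddd F$ has no pole. Let $x^iy^j$ be the monomial of $F$ with least $i<0$. Its contribution
$$\ddd Y\wedge\ddd(x^iy^j)=(\de j-bi)\,x^{i+\de-1}y^{j+b-1}\,\ddd x\wedge\ddd y$$
cannot be cancelled, since all other terms have greater order in $x$. So $\de j=bi$, which forces $\de=1$ and $x^iy^j=Y^i$. This has degree $\les-1$, whereas $F$ has degree $\be-1+\ga>-1$, a contradiction.

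(ii) Let $\zeta_1$ be the coefficient of $u_\pi$ in $\zeta$. The substituted polynomials have no linear terms, the weights being distinct, so $\zeta_1f_1=h_\pi$. Let $D$ be the derivation with $Dz^\mu=p(\mu)z^\mu$. Then $\zeta_2:=\zeta_1-mD$ annihilates $f_1$. As $\ddd f_1$ has no zero on the torus, $\iota_{\zeta_2}\om^\si=F\,\ddd f_1$ for a Laurent polynomial $F$, of degree $\be-1+\ga_\pi<0$. Contracting (2.4.1) with $\zeta_2$ gives
$$Np\,F=\zeta_1Q-mDQ.$$
This has no pole along $x=0$, by (i) and because the exponent of $x$ in $m$ is at least $\de-\si_1$. The exponent of $y$ in $m$ is positive by (2.1.1), so the same argument with $x,y$ exchanged shows that $F$ has no pole along $y=0$. Being a polynomial of negative degree, $F$ vanishes. Thus $\zeta_1=mD$, and the coefficient of $u_\pi$ in $\Pt$ lies in $m(p+T\C[[T]])$. No other variable has weight $\ga_\pi$, and (ii) follows. \qed

\medskip
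For $\si'=\si$, part (i) gives $G_X=0$, since $\nu_1>0$. Likewise $G_Y=0$. By Lemma 2.3 and 2.1, {\it the substitution of Lemma $2.2$ is the parametrization of $U_\si$ by the free variables.}

\hd{2.5. Initial forms.} Assume now $\tau\ges\si'\ges\si$ and $\si'\ne\si$. For $e\ges0$ put
$$\rho_e:=(p'+e)/p,\qquad m_e:=h_\tau T^{-e}/X.$$
The monomial $m_e$ has degree $\ga_\tau$, and its exponent of $x$ is $\de-1-\tau_1-eA<0$.

Call the given generators of $S_X=S_X(\si)$ {\it steps}. Let $\ell(m)$ be the least number of steps with product $m$, where $\ell(m):=\infty$ if $m\notin S_X$. Suppose the exponent of $x$ in $m$ is negative, and $m=T^{k_0}s_1\cdots s_k$ with $k_0\ges0$ and steps $s_i$. Then
$$\vcenter{\hbox{$k\ges\ell(m)$, and equality implies that $k_0=0$}\hbox{and that every $s_i$ has negative exponent of $x$.}}\leqno(2.5.1)$$
Indeed, $k\ges1$, and $T^{k_0}s_1$ is a step, whose exponent of $x$ is nonnegative if $k_0>0$ by (2.1.1). If one factor has nonnegative exponent of $x$, there must be another factor, and the product of the two is again a step. In particular,
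$$m_{e+1}\in S_X\ \Longrightarrow\ \ell(m_e)<\ell(m_{e+1}).\leqno(2.5.2)$$

Let $e_0$ be the least $e$ with $\rho_e\notin\Z$. If it exists, then $e_0\les1$. The {\it initial form} of a nonzero polynomial in $u'$ is its part of least usual degree.

\hd{Proposition 2.5.} {\it {\rm(i)} If $e_0$ does not exist, or if $m_{e_0}\notin S_X$, then $G_X=0$.

\noindent{\rm(ii)} If $m_{e_0}\in S_X$ and $\tau_1=\si'_1$, then $G_X\ne0$. Its initial form has usual degree $\ell(m_{e_0})$, and involves only variables $u_\pi$ with $\pi_1<\si_1$ and $\pi_2>\si_2$.}

\medskip\noindent{\it Proof.} Put $\theta_e:=|\si'|-1+\rho_e(1-\be)>-1$. Then $z^{\si'}T^e/Y=(z^\si/Y)^{\rho_e}Y^{\theta_e}$ as an identity of exponents. There are unique constants $d_e$ with
$$Q_{\si'}=\textstyle\sum_{e\ges0}d_eW_e,\qquad W_e:=z^{\si'}T^eY^{-1}P^{\rho_e}(1+T)^{\theta_e}.$$
Comparing the first two coefficients, we find $d_0\ne0$ and
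$$\frac{d_1}{d_0}=-\frac{1-q'}{1+p'}+\rho_0\,\frac{1-q}{1+p}-\theta_0=p'\Bigl(\frac{1-q'}{1+p'}-\frac{1-q}{1+p}\Bigr).$$
If $d_1=0$, the exponent vectors of $z^{\si'}T$ and $z^\si T$ are proportional:
$$(\si'_1+A,\ B-\si'_2)=c\,(\si_1+A,\ B-\si_2).$$
All entries are positive, so $\si'\ges\si$ gives $c\ges1$ and $c\les1$, contrary to $\si'\ne\si$. Hence $d_1\ne0$.

The elements of $\KK$ whose value at $u'=0$ lies in $1+x\C[y^{\pm1}][[x]]$ form a uniquely divisible group, stable by $\Phi$, in which rational powers are given by the binomial series. Therefore
$$\Phi W_e=z^{\si'}T^eY^{-1}\,\Pt^{\rho_e}(f/Y)^{\theta_e}.$$
If $\rho_e$ is an integer, it is positive, and $\Phi W_e=(\Phi Q)^{\rho_e}\,Y^{\theta_e}(f/Y)^{\theta_e}$. Here $Y^{\theta_e}$ is a Laurent monomial whose exponent of $x$ is the integer $\de\theta_e>-1$, and $f/Y\in1+x\OO$ by (2.1.1). So $\Phi W_e\in\OO$, and this term does not contribute to $G_X$. As $z^\nu z^{\si'}T^e/Y=m_e^{-1}$, we get
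$$G_X=\sum_{e\ges0,\ \rho_e\notin\Z}d_e\cdot\bigl(\hbox{coefficient of $m_e$ in }\Pt^{\rho_e}(f/Y)^{\theta_e}\bigr).\leqno(2.5.3)$$
By homogeneity and Lemma 2.4\,(i), both $\Pt$ and $f/Y$ are sums of a power series in $T$ with constant term $1$ and of steps with coefficients in $(u')$. By (2.5.1), the $e$-th term of (2.5.3) vanishes if $m_e\notin S_X$, and lies in $(u')^{\ell(m_e)}$ otherwise. With (2.5.2) this proves (i), and shows that only $e=e_0$ contributes in usual degree $k:=\ell(m_{e_0})$.

For (ii), take a factorization $m_{e_0}=s_1\cdots s_k$ into steps. Let $s=x^{-i}y^j$ be one of them, so that $1\les i\les\si_1-\de$. Define $\pi\in\Z^2$ by $z^{\pi+\ob}=Y/s$. Then $\pi_1=i+\de-1<\si_1$. Since $0<\deg s\les\ga_\tau\les\ga_\si$, we have $|\pi+\ob|<1$ and $|\pi|\ges|\si|$, and hence $\pi_2>\si_2$.

We claim $\pi_1>0$. Otherwise $\de=0$ and $i=1$. Each of the other factors then has exponent of $x$ exactly $-\si_1$, or else its product with $s$ would be a step. Using $\tau_1=\si'_1$ we get $\si'_1+e_0a=(k-1)\si_1$. This means $\rho_{e_0}=k-1$, a contradiction.

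So $\pi\in J$, $s=h_\pi/X$, and Lemma 2.4\,(ii) applies. Write $u[s]:=u_\pi$. By (2.5.1) only the term $1$ of $(f/Y)^{\theta_{e_0}}$ contributes in usual degree $k$, and the part of $G_X$ of this degree is
$$d_{e_0}\binom{\rho_{e_0}}k\,p^k\sum_{s_1\cdots s_k=m_{e_0}}u[s_1]\cdots u[s_k].$$
It is nonzero, because $\rho_{e_0}\notin\Z$ and $d_0d_1\ne0$. \qed

\hd{2.6. Proof of Theorem 2.} If $\si'\not\ges\si$, then $u_{\si'}$ is free, and $g_{\si',\si'}$ has linear part $-u_{\si'}$ on $U_\si$. So $U_\si\not\subset U_{\si'}$.

Let $\si'\ges\si$. By (2.5.2), conditions $({\rm X}_0)$, $({\rm X}_1)$ both hold if and only if the hypothesis of Proposition 2.5\,(i) holds for $\tau=\si'$. That hypothesis then holds for all $\tau\ges\si'$, since $S_X$ is stable under multiplication by $x$ and $y$. The same is true with $Y$ in place of $X$. If the four conditions hold, Lemma 2.3 and (2.1.2) therefore give $U_\si\subset U_{\si'}$.

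If one of them fails, take $\tau=\si'$. By Proposition 2.5\,(ii), one of $G_X,G_Y$ is nonzero. If both are, their initial forms are nonconstant and involve disjoint sets of variables. In either case $G_X+G_Y\ne0$, and $U_\si\not\subset U_{\si'}$. The last assertions of the theorem follow from the irreducibility of $U_\si$. \qed

\sect{3. Solitary roots}
In this section we deduce Theorem 3 and Corollary 2 from Proposition 2.5, and Theorem 4 from Theorem 1.

\hd{3.1. Proof of Theorem 3.} Here $\de=1$, $B=A-1$, and $y/x$ has degree $1/N$. For $\si'=(i,j)\in\Z^2_{>0}$ put $l:=b-1-i-j$. Then $h_{\si'}/X=x^{-i}y^{i+l}$ has degree $(Al+i)/N$. By (2.1.1), $\si'\in J$ if and only if $l\ges0$. So $\#J=(b-1)(b-2)/2$. Let $u_*$ be the coefficient of $Xy/x=h_{(1,b-2)}$. It is a free variable, and the only variable of the least weight $1/N$. By hypothesis $u_*\ne0$.

Let $\si'\in J$, $\si'\ne\si$. If $i=1$, then $g_{\si',(1,b-2)}=-u_*$, and $\al_{\si'}$ is shifted. Assume $i\ges2$, that is, $\si'\ges\si$. We have $G_Y=0$ for all $\tau$ by Proposition 2.5\,(i) with $x,y$ exchanged. Indeed, if $\ep=1$, no element of $S_Y$ has negative exponent of $y$. If $\ep=0$, then $(q'+e)/q=j+eb\in\Z$. Next,
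$$\rho_e=(bi-j+eN)/(2b-1).$$
Modulo $2b-1$ we have $2(bi-j)\equiv i-2j$, and $|i-2j|<2b-1$. So $\rho_0\in\Z$ if and only if $i=2j$. Also $4N\equiv-1$ if $\ep=1$, and $4N\equiv5$ if $\ep=0$, so $2b-1$ does not divide $N$. Hence $e_0=1$ if $i=2j$, and $e_0=0$ otherwise.

Suppose $l\ges e_0$. Take $\tau:=\si'+(0,l-e_0)\in J$. Then $m_{e_0}=(y/x)^k$ with $k=i+e_0A$, and $\ell(m_{e_0})=k$, since the exponent of $x$ in a step is at least $-1$. By Proposition 2.5\,(ii), the initial form of $g_{\si',\tau}$ on $U_\si$ has usual degree $k$. As this polynomial has weight $k/N$, it is a nonzero multiple of $u_*^k$. So $\al_{\si'}$ is shifted.

There remains the case $l=0$, $i=2j$, which means $b=3j+1$ and $\si'=j\si$. For $\tau=\si'$ the monomial $m_1$ has usual degree $-1$, whereas all steps have nonnegative usual degree. So $m_1\notin S_X$, and $U_\si\subset U_{\si'}$ by Theorem 2. Note that $j\ges2$, since $b\ges5$. \qed

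\hd{3.2. Proof of Corollary 2.} Take $\ep=1$ in Theorem 3. Then $\al_\si=2-(3b-2)/N=\al'$, and the $u_{i,j}$ are precisely the variables which are not free. So the given family meets $U_\si$ in a single point, which is rational and has $u_*=1$. The first assertions follow, and ${\rm SR}(f,\al')=1-2/\#J$.

By 1.2 and Corollary 1, each nonzero class in $\frac1N\Z/\Z$ contains exactly one root of $f$. One of these roots is $\alt=(2b-1)/N$. So all roots other than $\al'$ lie in $[\alt,\alt+1)$. The number
$$\al'-\bigl(\alt+1-\tfrac1N\bigr)=1-\tfrac{5b-4}N$$
is not an integer, and neither is $\alt-\frac1N$. Hence $\alt+1-\frac1N$ is a root, and it is the nearest to $\al'$. \qed

\hd{3.3. Proof of Theorem 4.} Let $n=2m$. Take large distinct primes $b_1,\dots,b_m$, and powers $a_k$ of $b_k$ with $a:=\min_ka_k>3m\,b_1\cdots b_m$. Put
$$f_1:=\textstyle\sum_{k=1}^m(x_k^{a_k}+x_ky_k^{b_k}).$$
We may assume $\alt+1+n/a<c$. Let the $h_j$ be all the monomials in the ideal $(x_1,\dots,x_m)$ with degree in $(1,n)$, and let $u$ be general. Denote by $p_k,q_k$ the coordinates $p,q$ of the $k$-th summand.

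As a basis of the Jacobian ring of this summand we take the $x_k^iy_k^j$ $(i<a_k,\ j<b_k-1)$ and $y_k^{b_k-1}$, see \cite[Remark 1.1d]{Sa}. The corresponding vectors $\ka$ have $p_k,q_k\notin\Z$ in the first case, and $(p_k,q_k)=(0,1)$ in the second. By (C) for this summand and Lemma 1.2, their degrees are distinct modulo $\Z$. They have denominator $a_kb_k$, and these denominators are mutually prime. So the $|\ka|$ $(\ka\in E)$ are distinct modulo $\Z$ for the product basis $E$, and the roots of $f$ are given by (1.3.2).

Let $\ka_0\in E$ correspond to $\prod_ky_k^{b_k-1}$. Then $|\ka_0|=m$. This root is shiftable: the monomial has degree $m-\alt>1$, and adding it to $f_1$ gives $g^{(1)}_{\ob,\ka_0}=-1$. Suppose $\mu:=\nu+\nu(\la)\sim\ka_0$. Then $p_k(\mu)\les0$, so the entry $a_kp_k(\mu)+q_k(\mu)$ of $\mu$ at $x_k$ is at most $p_k(\mu)+q_k(\mu)$. The sum of these entries is at least $m+\|\la\|$ by the choice of the $h_j$. Hence
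$$|\nu|+\ga(\la)=|\mu|-\|\la\|\ges m,$$
and $m$ is unshifted.

Let $\ka\in E$ be different from $\ka_0$, with corresponding monomial $h$. Choose $k$ with $p_k(\ka)\notin\Z$. Write $h$ as the product of $n$ powers of single variables, each of degree $<1$. Multiply each of them by the least power of $x_k$ making the degree greater than $1$. We get $n$ of the monomials $h_j$, possibly repeated, each with $\ga_j\les1/a$. Their product times a suitable $x_k^i$ with $0\les i<a_k$ equals $h$ times a power of $x_k^{a_k}$. This gives $\nu,\la$ with $\nu+\nu(\la)\sim\ka$ and
$$|\nu|+\ga(\la)<\alt+1+n/a.\leqno(3.3.1)$$
So all the roots other than $m$ are smaller than $c$.

It remains to see that $|\ka|$ is shifted if it is shiftable. In that case $\deg h>1$ by Remark~1.3. If $h$ is one of the $h_j$, then (1.3.2) is at most $|\ka|-1$. Otherwise $h=\prod_ky_k^{j_k}$ with $j_k<b_k$. Since $y_k$ has weight $(1-1/a_k)/b_k$, we have $\sum_kj_k/b_k>1$, and therefore
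$$\deg h\ges1+(b_1\cdots b_m)^{-1}-m/a>1+n/a.$$
Thus $|\ka|=\alt+\deg h$ exceeds the bound (3.3.1), and is shifted. \qed

\sect{4. Examples}
In this section we illustrate the theorems and compare them with computer calculations in \cite{Sa}.

\hd{4.1. Example I.} Let $f=x^4y+y^4z+z^3x+u\,x^3z^2$, where $\alt=\frac{32}{49}>\frac n2-1$, see \cite[2.8]{Sa}. Take $\nu=(2,1,1)$ and $\ka=(3,4,3)$. The coordinates $p_i$ of $\ka$ and of $\nu+2(3,0,2)$ are $\frac17(4,6,5)$ and $\frac17(11,-1,12)$. By (2),
$$g^{(1)}_{\nu,\ka}=\tfrac47\cdot(-7)\cdot\tfrac57\cdot\tfrac12u^2=-\tfrac{10}7u^2.$$
So the parity rule of \cite[Theorem 2]{Sa} does not extend to loops in three variables.

\hd{4.2. Example II.} For $x^8+y^7$ let $\si=(3,1)$ and $\si'=(3,2)$, with roots $\frac{83}{56}$ and $\frac{75}{56}$. Three of the four ratios in Theorem 2 are integers. Condition $({\rm X}_1)$ holds too, since $x^{-12}y^{11}$ has negative usual degree and no step has. So $U_\si\subset U_{\si'}$, as found in \cite[2.3]{Sa}.

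For $x^9+y^7$ let $\si=(1,3)$, with root $\frac{92}{63}$. The other $\si'\ges\si$ in $J$ are $(1,4)$ and $(2,3)$. They violate $({\rm Y}_0)$ and $({\rm Y}_1)$ respectively, the ratios being $\frac43$, $\frac{10}3$ and the monomials
$$x^7y^{-5}=(x^4y^{-3})(x^3y^{-2}),\qquad x^{15}y^{-11}=(x^4y^{-3})^3(x^3y^{-2}).$$
So $\frac{92}{63}$ can be solitary, in agreement with \cite[2.4]{Sa}.

\hd{4.3. Example III.} Let $f_1=x^{2b+1}+y^b$ with $b\ges4$, and $\si=(2,1)$. Since $x^{-2}y$ and $x$ are steps, $S_X$ contains every $x^{-i}y^j$ with $j>0$ and $2j\ges i$. For $\si'\in J$ we have $h_{\si'}/X=x^{-i}y^j$ with $i=\si'_1+1$ and $0<j<b$. Its degree $(b(2j-i)+j)/N$ is positive, so $2j\ges i$. If $\si'_1$ is odd, $({\rm X}_0)$ fails. If $\si'_1$ is even, then $2j\ges i+1$, so $x^{-i-2b-1}y^{j+b}\in S_X$ and $({\rm X}_1)$ fails.

Hence the second largest spectral number is solitary at a general point of $U_\si$ for {\it every} $b\ges4$. We have ${\rm SR}=1-2/\#J$ and ${\rm SD}\ges\ga_\si=1-\frac3{2b+1}-\frac2b$. Both tend to $1$, and these curves are irreducible.

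\hd{4.4. Example IV.} In Corollary 2 let $Z:=y/x$ and $H:=1+\sum_{k=1}^{b-2}u_kZ^k$, where $u_k$ is the coefficient of $XZ^k$ in $f$. If $h_\tau=XZ^k$, formula (2) says that $-p'g_{\si',\tau}$ is the coefficient of $Z^k$ in $H^{p'}$. On $U_\si$ we therefore have
$$H\equiv(1+pu_1Z)^{1/p}\mod Z^{b-1},\qquad p=(2b-1)/N.$$
For $b=5$ and $u_1=6$ this gives $u_2=6\cdot\frac{60}{29}$ and $u_3=6\cdot\frac{1320}{841}$. These are the values in \cite[2.6]{Sa}, where $X$ has coefficient $\frac16$. For $b=7$ and $\si'=(4,2)$ we have $p'=2p$, so $H^{p'}$ has no term in $Z^4$. This shows directly that $\frac{72}{55}$ is unshifted whenever $\al'=\frac{91}{55}$ is.

\end{document}
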